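\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{pf}{\noindent\textbf{Proof.\ \ }}{\quad$\blacksquare$\par\medskip}

\begin{document}

\title{\textbf{A short proof of the reduction and reconstruction theorems for
symmetric stochastic differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the reduction and reconstruction theorems of
L\'azaro-Cam\'{\i} and Ortega, for any proper Lie group action and any
continuous manifold valued noise semimartingale. One application of It\^o's
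formula in $L^2(G)$ shows that an invariant equation cannot explode along the
group orbits. The horizontal lift and the stochastic phase are then both
produced by the reduction theorem itself, and reconstruction comes down to a one
line identity. No result on stochastic horizontal lifts or on stochastic
exponentials is used. The same identity gives the tangent-normal and
skew-product decompositions.
\end{abstract}

\section{Introduction}

A differential equation with a group of symmetries can be solved in two stages.
\emph{Reduction} projects it to a space of orbits. \emph{Reconstruction} lifts a
solution of the projected equation by means of a connection, and then moves the
lift along the orbits by a curve in the group, called the phase. For vector
fields this is classical; see~\cite{fom, mmr, cm}.

L\'azaro-Cam\'{\i} and Ortega~\cite{lo} carried out both stages for Stratonovich
equations driven by a continuous semimartingale and invariant under a proper
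action. Their central result consists of Theorems~3.1 and~3.2 of that paper,
which are complemented there by a second description of the phase
(Proposition~3.4) and by the equality of the original and reduced lifetimes
(Remark~3.5). Later work has treated other notions of
symmetry~\cite{hr, dmu} and applications to mechanics~\cite{st}. Our purpose is
to prove these four statements, in full generality, by simpler means.

The reconstruction argument in~\cite{lo} imports Shigekawa's existence theorem
for stochastic horizontal lifts and three of his lemmas~\cite{shigekawa}, a
characterization of horizontality due to Catuogno, and the completeness of
invariant equations on Lie groups~\cite{elworthy} (see also~\cite{hdl}). It then
treats horizontal and vertical test forms separately, and a second computation
identifies the phase. The shortest related argument that we know is that of
Elworthy, Le Jan, and Li~\cite[proof of Theorem~2.5]{ell}, who obtain the lift
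by solving the horizontal part of the equation. They work with Brownian noise
over a compact base and assume that there is no explosion. In either case the
analytic point, namely that the lift and the phase exist for as long as the
reduced solution does, is left outside the proof. Here it is proved, and the
whole scheme rests on two observations:
\begin{description}
\item[(i)] A solution of an invariant equation cannot explode while its
projection stays in a compact set. To see this, map the manifold equivariantly
to $L^2(G)$. The image of the solution has bounded It\^o coefficients and so
converges, whereas points far apart along the orbits have orthogonal images.
\item[(ii)] The equations for the lift and for the phase are themselves
invariant. The first reduces to the equation on the orbit space and the second
reduces to the first. Thus, with {\bf (i)} included in it, \emph{the reduction
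theorem supplies both processes needed for reconstruction}.
\end{description}
From stochastic analysis we use only the rules of integration and the local
existence and uniqueness theorem.

Several ingredients are borrowed. The identity~(\ref{key}) is the classical
computation for vector fields; stochastic forms of it appear in~\cite{ell} and
in~\cite[Theorem~4.7(iv)]{lo}. Solving the horizontal part of the equation is
the idea of~\cite{ell} just mentioned. Mapping a proper $G$-space to $L^2(G)$ by
translating a bump function goes back at least to Palais~\cite{palais}, and
faithful finite dimensional representations, when they exist, are a known way to
exclude explosion on a group~\cite[Proposition~2.8]{admu}. What is new, to our
knowledge, is the proof of {\bf (i)} and its use in {\bf (ii)}.

Section~\ref{laws} proves {\bf (i)} and the conservation of isotropy. The latter
matters only for non-free actions, and our proof supplies a step that is missing
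in~\cite{lo} (see Remark~\ref{gap}). Section~\ref{main} contains the reduction
and reconstruction theorems. In Section~\ref{skew} we deduce the tangent-normal
and skew-product decompositions of~\cite[Theorem~4.7]{lo}, whose deterministic
model is due to Krupa and Field~\cite{krupa, field}.

\section{Symmetries and conservation laws}
\label{laws}

Manifolds and Lie groups are finite dimensional and second countable. The
filtration satisfies the usual conditions, semimartingales are continuous, and
statements about paths hold almost surely. We fix a semimartingale
$X:\mathbb{R}_+\times\Omega\to N$ with values in a manifold $N$.

A {\bfi Stratonovich operator} from $N$ to $M$ is a smooth family of linear maps
$S(x,z):T_xN\to T_zM$. An $M$-valued semimartingale $\Gamma$, defined on
$[0,\tau)$ for a predictable time $\tau$, solves
$\delta\Gamma=S(X,\Gamma)\delta X$ if
\begin{equation}
\label{sde}
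\int\langle\alpha,\delta\Gamma\rangle
=\int\langle S^\ast(X,\Gamma)\alpha,\delta X\rangle
\end{equation}
for all one-forms $\alpha$ on $M$. We then call $\Gamma$ a {\bfi solution of
$S$}. We take two facts from~\cite[Chapter~VII]{emery}.

The first is that the Stratonovich integral is defined, and linear, on all
$T^\ast M$-valued semimartingales $\theta$ over $\Gamma$, and obeys
\begin{equation}
\label{rules}
\begin{gathered}
\int\langle\mathbf{d}f,\delta\Gamma\rangle=f(\Gamma)-f(\Gamma_0),\qquad
\int\langle k\theta,\delta\Gamma\rangle
=\int k\,\delta\Big(\int\langle\theta,\delta\Gamma\rangle\Big),\\
\int\langle\phi^\ast\theta',\delta\Gamma\rangle
=\int\langle\theta',\delta\phi(\Gamma)\rangle ,
\end{gathered}
\end{equation}
for smooth functions $f$, real semimartingales $k$, smooth maps $\phi$, and
covector valued semimartingales $\theta'$ over $\phi(\Gamma)$. Every $\theta$ is
a finite sum $\sum k_a\mathbf{d}f_a$, with $f_a$ the coordinates of an embedding
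of $M$. So it suffices to check~(\ref{sde}) on exact forms, and it then holds
for every $\theta$. In particular, an equation on a product can be checked one
factor at a time. Also, if $S$ is tangent to an embedded submanifold, a solution
that stays in it solves the restricted equation, since functions on the
submanifold extend to an open neighborhood.

The second fact~\cite[Theorem~7.21]{emery} is that each
$\mathcal{F}_0$-measurable initial condition determines a {\bfi maximal
solution} $\Gamma$, with lifetime $\zeta>0$. Every solution with that initial
condition is a restriction of $\Gamma$, and on $\{\zeta<\infty\}$ the path
$\Gamma_{[0,\zeta)}$ lies in no compact set.

Let $\Phi:G\times M\to M$ be a smooth action of a Lie group with Lie algebra
$\mathfrak{g}$. We write $g\cdot z=\Phi_g(z)=\Phi_z(g)$. The isotropy subgroup
of $z$ is $G_z$, and $L_g$ is left translation in $G$.

\begin{definition}
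A smooth map $\phi:M\to M'$ {\bfi relates} the Stratonovich operators $S$ and
$S'$ if $T_z\phi\circ S(x,z)=S'(x,\phi(z))$ for all $x,z$. The operator $S$ is
{\bfi $G$-invariant} if every $\Phi_g$ relates it to itself.
\end{definition}

\begin{proposition}
\label{related}
If $\phi$ relates $S$ and $S'$, it sends solutions of $S$ to solutions of $S'$.
\end{proposition}

\begin{pf}
$\int\langle\alpha,\delta\phi(\Gamma)\rangle
=\int\langle S^\ast(X,\Gamma)\phi^\ast\alpha,\delta X\rangle
=\int\langle S'^{\ast}(X,\phi(\Gamma))\alpha,\delta X\rangle$.
\end{pf}

We will need It\^o's formula in the following notation. Embed $N$ as a closed
submanifold of $\mathbb{R}^r$, let $E_i(x)$ be the orthogonal projection of the
$i$th basis vector onto $T_xN$, and define vector fields on $N\times M$ by
$V_i(x,z):=(E_i(x),S(x,z)E_i(x))$. Any covector $\beta$ on $N$ equals
$\sum\beta(E_i)\mathbf{d}x^i$, so along a solution
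$\delta f(X,\Gamma)=\sum V_if(X,\Gamma)\,\delta X^i$. For a function $u$ on $M$,
viewed as a function on $N\times M$, let $Du:=(V_iu,V_jV_iu)_{i,j}$. If $S$ is
$G$-invariant, so are the $V_i$, and hence
\begin{equation}
\label{Dinv}
D(u\circ\Phi_g)(x,z)=Du(x,g\cdot z).
\end{equation}

\begin{lemma}
\label{limit}
Let $u$ be a smooth map from an open set $U\subset M$ to a separable Hilbert
space, and let $\Gamma$ be a solution of $S$ on $[0,\tau)$ with values in $U$.
On the event where $\tau<\infty$ and $Du(X,\Gamma)$ is bounded on $[0,\tau)$,
the process $u(\Gamma_t)$ converges in norm as $t\uparrow\tau$.
\end{lemma}

\begin{pf}
Apply the formula for $\delta f$ to the components of $u$ and of $V_iu$ in an
orthonormal basis. In It\^o form, the result is
\[
u(\Gamma)=u(\Gamma_0)+\sum_i\int V_iu(X,\Gamma)\,\mathrm{d}X^i
+\frac12\sum_{i,j}\int V_jV_iu(X,\Gamma)\,\mathrm{d}[X^i,X^j].
\]
Set the integrands to zero from time
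$\tau_n:=\tau\wedge\inf\{t\mid\|Du(X_t,\Gamma_t)\|>n\}$ on. They are now
bounded, so the right hand side is a continuous process on all of
$\mathbb{R}_+$; as in the scalar case, this follows from the It\^o isometry and
Doob's inequality after localizing $X$. It equals $u(\Gamma)$ before $\tau_n$,
and on the given event $\tau_n=\tau$ for some $n$.
\end{pf}

\begin{proposition}[No explosion along the orbits]
\label{orbits}
Let $S$ be invariant under a proper action of $G$ and let $\Gamma$ be a maximal
solution. On $\{\zeta<\infty\}$, there is no compact $C\subset M$ such that
$\Gamma_{[0,\zeta)}\subset G\cdot C$.
\end{proposition}

\begin{pf}
Since $M$ has a countable exhaustion by compact sets, we may fix $C$. Choose
$\chi\in C^\infty_c(M)$ equal to $1$ on $C$ and a right Haar measure on $G$, and
define
\[
u:M\longrightarrow L^2(G),\qquad u(z)(g):=\chi(g\cdot z).
\]
By properness, the functions $u(z)$ have a common compact support when $z$
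ranges over a compact set, so $u$ is smooth. By~(\ref{Dinv}),
$Du(x,z)(g)=D\chi(x,g\cdot z)$. Right invariance of the measure now shows that
the continuous functions $\|u\|$ and $\|Du\|$ are $G$-invariant.

Suppose that $\zeta<\infty$ and $\Gamma_{[0,\zeta)}\subset G\cdot C$. As
$X_{[0,\zeta]}\times C$ is compact, $\|Du\|$ is bounded along the path and
$\|u\|$ is bounded away from zero. By Lemma~\ref{limit}, $u(\Gamma_t)$ has a
nonzero limit. Hence there is $s<\zeta$ with
$\langle u(\Gamma_s),u(\Gamma_t)\rangle>0$ for all $t\in[s,\zeta)$. For each
such $t$, some $g$ in the compact set $B:=\supp u(\Gamma_s)$ therefore satisfies
$g\cdot\Gamma_t\in\supp\chi$. The whole path then lies in the compact set
$\Gamma_{[0,s]}\cup(B^{-1}\cdot\supp\chi)$, which contradicts $\zeta<\infty$.
\end{pf}

The next statement is trivial for free actions. Its proof adapts the use of
negative powers of the distance that is familiar from the injectivity of
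stochastic flows~\cite[Chapter~4]{kunita}.

\begin{proposition}[Conservation of isotropy]
\label{isotropy}
Let $S$ be $G$-invariant and let $I$ be an isotropy subgroup. A solution
$\Gamma$ of $S$ that starts in $M_I:=\{z\in M\mid G_z=I\}$ stays in $M_I$.
\end{proposition}

\begin{pf}
For $g\in I$, the solutions $g\cdot\Gamma$ and $\Gamma$ have the same initial
condition and so coincide. Letting $g$ run over a countable dense subset of $I$
gives $I\subset G_{\Gamma_t}$ for all $t$.

For the reverse inclusion, cover the open set $G\setminus I$ by countably many
closed coordinate balls contained in it. It suffices to show, for one such ball
$B$, that $\Gamma$ never leaves the open set
$U:=\{z\mid g\cdot z\neq z\text{ for all }g\in B\}$. Take a closed embedding
$\iota:M\to\mathbb{R}^n$ and $p>\dim G$, and put
\[
w_g:=\iota\circ\Phi_g-\iota,\qquad u(z):=\int_B|w_g(z)|^{-p}\,\mathrm{d}g .
\]
The function $u$ is smooth and positive on $U$. It is infinite off $U$, because
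$g_0\cdot z=z$ implies $|w_g(z)|=O(|g-g_0|)$. By Fatou's lemma, $u$ tends to
infinity at every boundary point of $U$.

By~(\ref{Dinv}), $Dw_g(x,z)=D\iota(x,g\cdot z)-D\iota(x,z)$. The smooth map
$D\iota$ is Lipschitz on compact sets for the Euclidean distance. Hence, on any
compact $Q\subset N\times M$, we have $|Dw_g|\le c|w_g|$ uniformly in $g\in B$.
The chain rule gives $|D(|w_g|^{-p})|\le c'|w_g|^{-p}$ on $Q\cap(N\times U)$. On
that set, therefore, $|Du|\le c'u$ and $D\log u$ is bounded. If $\Gamma$ first
left $U$ at a time $\tau$ before its lifetime, we could take
$Q=(X,\Gamma)_{[0,\tau]}$, and Lemma~\ref{limit} would give $\log u(\Gamma_t)$ a
finite limit at $\tau$. This is impossible, since $\Gamma_\tau\in\partial U$.
\end{pf}

\begin{remark}
\label{gap}
\normalfont
In~\cite[Propositions~2.6 and~2.7]{lo} this law is deduced from the tangency of
$S$ to $M_I$. But $M_I$ need not be closed, and tangency alone does not keep a
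solution in a non-closed submanifold: consider $\dot z=1$ and
$(0,1)\subset\mathbb{R}$. The last two paragraphs of the proof exclude such an
exit.
\end{remark}

\section{Reduction and reconstruction}
\label{main}

From now on the action is proper. As in~\cite{lo}, we use the following standard
facts of differential geometry~\cite[Chapter~2]{dk}, \cite[Chapter~2]{hsr}. For
an isotropy subgroup $I$ with normalizer $N(I)$, the components of $M_I$ are
embedded submanifolds, and $T_zM_I$ is the space of $I$-fixed vectors in $T_zM$.
The group $L_I:=N(I)/I$ acts freely and properly on $M_I$, so that
$\pi_I:M_I\to M_I/L_I$ is a principal bundle over a manifold.

\begin{theorem}[Reduction Theorem]
\label{reduction}
Let $S$ be invariant under a proper action of $G$ and let $I$ be an isotropy
subgroup. The formula
\begin{equation}
\label{reduced}
S_{M_I/L_I}(x,\pi_I(z)):=T_z\pi_I\circ S(x,z),\qquad x\in N,\ z\in M_I,
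\end{equation}
defines a Stratonovich operator from $N$ to $M_I/L_I$. If $\Gamma$ is a solution
of $S$ that starts in $M_I$, then $\pi_I(\Gamma)$ is a solution of
$S_{M_I/L_I}$. If $\Gamma$ is maximal, so is $\pi_I(\Gamma)$.
\end{theorem}

\begin{pf}
For $z\in M_I$ and $g\in I$, invariance reads $T_z\Phi_g\circ S(x,z)=S(x,z)$.
Thus $S$ is tangent to $M_I$. Its restriction is $L_I$-invariant, so the right
hand side of~(\ref{reduced}) depends only on $x$ and $\pi_I(z)$, and local
sections of $\pi_I$ show that it does so smoothly. By
Propositions~\ref{isotropy} and~\ref{related}, $\pi_I(\Gamma)$ is defined and is
a solution.

Let $\Gamma$ be maximal with lifetime $\zeta$, and let $\zeta'\ge\zeta$ be the
lifetime of the maximal extension of $\pi_I(\Gamma)$. On $\{\zeta<\zeta'\}$, the
path of this extension over $[0,\zeta]$ is compact. Since $\pi_I$ is open, that
path lies in $\pi_I(C)$ for some compact $C\subset M_I$. Then
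$\Gamma_{[0,\zeta)}\subset G\cdot C$, so the event is null by
Proposition~\ref{orbits}.
\end{pf}

To go back from the reduced equation to the original one, we remove from $S$ a
part tangent to the orbits and restore it with a phase. We do this along an
arbitrary submanifold $W$, which will be $M$ in this section and a slice in the
next.

\begin{proposition}
\label{phase}
Let $S$ be $G$-invariant and let $W\subset M$ be a submanifold. Suppose that
\begin{equation}
\label{split}
S(x,w)=T_e\Phi_w\circ\xi(x,w)+R(x,w),\qquad x\in N,\ w\in W,
\end{equation}
where $\xi(x,w):T_xN\to\mathfrak{g}$ is a smooth family of linear maps and $R$
is a Stratonovich operator from $N$ to $W$. Let $d$ be a solution of $R$ on
$[0,\tau)$ and let $g_0\in G$. Then the equation
\begin{equation}
\label{phaseeq}
\delta g=T_eL_g\,\delta Y,\qquad Y:=\int\langle\xi(X,d),\delta X\rangle,
\end{equation}
has a unique solution on $[0,\tau)$ starting at $g_0$, and $g\cdot d$ is a
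solution of $S$.
\end{proposition}

\begin{pf}
By the second rule in~(\ref{rules}), equation~(\ref{phaseeq}) says exactly that
$(g,d)$ is a solution of the operator
\[
\widehat S(x,(g,w)):=\big(T_eL_g\circ\xi(x,w),\,R(x,w)\big)
\]
from $N$ to $G\times W$. This operator is invariant under the free and proper
action $h\cdot(g,w)=(hg,w)$, and its reduced operator is $R$. By
Theorem~\ref{reduction}, the second component of its maximal solution starting
at $(g_0,d_0)$ is the maximal extension of $d$. So $g$ exists on $[0,\tau)$ and
is unique. Finally, $\Phi_w\circ L_g=\Phi_g\circ\Phi_w$ gives
\begin{equation}
\label{key}
T_{(g,w)}\Phi\circ\widehat S(x,(g,w))
=T_w\Phi_g\circ\big(T_e\Phi_w\circ\xi(x,w)+R(x,w)\big)=S(x,g\cdot w).
\end{equation}
Thus $\Phi$ relates $\widehat S$ and $S$, and Proposition~\ref{related} applies.
\end{pf}

Suppose now that the action is also free, and let $A$ be a principal connection
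on $\pi:M\to M/G$. A {\bfi horizontal lift} of a semimartingale in $M/G$ is a
semimartingale $d$ in $M$ that projects onto it and satisfies
$\int\langle A,\delta d\rangle=0$. Let $\operatorname{ver}$ be the vertical
projection, given on $T_zM$ by $T_e\Phi_z\circ A_z$. Since $T_g\Phi_z$ is an
isomorphism onto the vertical space at $g\cdot z$, the formula
\[
K((x,z),g)(v,v'):=(T_g\Phi_z)^{-1}\operatorname{ver}\big(S(x,g\cdot z)v\big),
\qquad v\in T_xN,\ v'\in T_zM,
\]
defines a Stratonovich operator from $N\times M$ to $G$. This is the operator
that is introduced through its adjoint in~\cite[Section~3]{lo}: the map called
$\rho(g,z)$ there is
$\alpha\mapsto\alpha\circ(T_g\Phi_z)^{-1}\circ\operatorname{ver}$.

\begin{theorem}[Reconstruction Theorem]
\label{reconstruction}
Let $S$ be invariant under a free and proper action of $G$. Let $\Gamma_{M/G}$
be a solution of $S_{M/G}$ on $[0,\tau)$, and let $\Gamma_0$ be an
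$\mathcal{F}_0$-measurable point of $M$ above its initial value. Then, on the
whole interval $[0,\tau)$:
\begin{description}
\item[(i)] $\Gamma_{M/G}$ has a unique horizontal lift $d$ with $d_0=\Gamma_0$.
\item[(ii)] With $\Xi:=(X,d)$, the equation $\delta g=K(\Xi,g)\delta\Xi$,
$g_0=e$, has a unique solution $g^\Xi$, the {\bfi stochastic phase}. It is also
the unique solution of $\delta g=T_eL_g\,\delta Y$, $g_0=e$, where
$Y=\int\langle S^\ast(X,d)A,\delta X\rangle$.
\item[(iii)] $\Gamma:=g^\Xi\cdot d$ is the solution of $S$ starting at
$\Gamma_0$, and $\pi(\Gamma)=\Gamma_{M/G}$.
\end{description}
\end{theorem}

\begin{pf}
Let $h_z:T_{\pi(z)}(M/G)\to T_zM$ be the horizontal lift of tangent vectors.
Since
\begin{equation}
\label{identity}
\operatorname{id}_{T_zM}=T_e\Phi_z\circ A_z+h_z\circ T_z\pi,
\end{equation}
the splitting~(\ref{split}) holds on $W=M$ with $\xi(x,z):=A_z\circ S(x,z)$ and
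$R(x,z):=h_z\circ S_{M/G}(x,\pi(z))$.

\smallskip
\noindent{\bf (i)} The operator $R$ is $G$-invariant and reduces to $S_{M/G}$.
By Theorem~\ref{reduction}, its solution $d$ starting at $\Gamma_0$ exists on
$[0,\tau)$ and projects onto $\Gamma_{M/G}$. It is horizontal because
$A\circ R=0$. Conversely, if $d'$ is any horizontal lift,
then~(\ref{identity}) and~(\ref{rules}) give
\[
\int\langle\alpha,\delta d'\rangle
=\int\langle\alpha\circ h_{d'},\delta\Gamma_{M/G}\rangle
=\int\langle R^\ast(X,d')\alpha,\delta X\rangle .
\]
So $d'$ is a solution of $R$ and is determined by its initial value.

\smallskip
\noindent{\bf (ii)} and {\bf (iii)} Both $S$ and $\operatorname{ver}$ commute
with the action, so
\[
\operatorname{ver}\circ S(x,g\cdot z)
=T_z\Phi_g\circ T_e\Phi_z\circ\xi(x,z)=T_g\Phi_z\circ T_eL_g\circ\xi(x,z).
\]
Hence $K((x,z),g)(v,v')=T_eL_g(\xi(x,z)v)$. By~(\ref{rules}), both equations in
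{\bf (ii)} are then equation~(\ref{phaseeq}), and Proposition~\ref{phase}
applies. Lastly, $\pi(g^\Xi\cdot d)=\pi(d)=\Gamma_{M/G}$.
\end{pf}

\begin{remark}
\normalfont
For a proper action that is not free, apply Theorem~\ref{reconstruction} to the
action of $L_I$ on $M_I$ and to the restriction of $S$. The inclusion of $M_I$
relates that restriction and $S$, so the result is a solution of $S$. By
Theorem~\ref{reduction} and uniqueness, every solution that starts in $M_I$ is
obtained in this way. If $M_I/L_I$ is compact, the maximal ones are defined for
all time.
\end{remark}

\section{Symmetries and skew-product decompositions}
\label{skew}

Let $m\in M$, let $H:=G_m$, which is compact, and let $\pi_H:G\to G/H$ be the
projection. Write $G\times_HW$ for the quotient of $G\times W$ by
$(g,w)\sim(gh,h^{-1}\cdot w)$, $h\in H$. A {\bfi slice} at $m$ is an
$H$-invariant submanifold $W$ through $m$ such that $[g,w]\mapsto g\cdot w$ is a
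diffeomorphism from $G\times_HW$ onto an open set $G\cdot W$. A proper action
has a slice at every point~\cite{palais}. Slices provide a second instance of
the splitting~(\ref{split}).

\begin{theorem}
Let $S$ be invariant under a proper action of $G$ and let $W$ be a slice at $m$.
There are a Stratonovich operator $S_N$ from $N$ to $W$ and a smooth family of
linear maps $\xi(x,z):T_xN\to\mathfrak{g}$, $z\in G\cdot W$, with the following
properties, where $S_T(x,z):=T_e\Phi_z\circ\xi(x,z)$.
\begin{description}
\item[(i)] $\xi(x,g\cdot z)=\Ad_g\circ\,\xi(x,z)$, the image of $\xi(x,z)$ lies
in the Lie algebra of $N(G_z)$, and $S_T$ is $G$-invariant.
\item[(ii)] $S_N$ is $H$-invariant.
\item[(iii)] $S(x,g\cdot w)=S_T(x,g\cdot w)+T_w\Phi_g\circ S_N(x,w)$ for
$g\in G$ and $w\in W$.
\item[(iv)] If $d$ is a solution of $S_N$ on $[0,\tau)$ and $g_0\in G$, then the
solution $g$ of~(\ref{phaseeq}) starting at $g_0$ exists on $[0,\tau)$, and
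$g\cdot d$ is a solution of $S$.
\item[(v)] If $G_w=H$ for all $w\in W$, then $F(gH,w):=g\cdot w$ is a
diffeomorphism from $G/H\times W$ onto $G\cdot W$. It maps the solutions of the
skew-product operator
\[
(x,(gH,w))\longmapsto\big(T_g\pi_H\circ T_eL_g\circ\xi(x,w),\,S_N(x,w)\big)
\]
bijectively onto the solutions of $S$ in $G\cdot W$.
\end{description}
\end{theorem}

\begin{pf}
Choose an $\Ad_H$-invariant complement $\mathfrak{m}$ in $\mathfrak{g}$ to the
Lie algebra $\mathfrak{h}$ of $H$. By the definition of a slice, the map
$(\eta,v)\mapsto T_e\Phi_w(\eta)+v$ from $\mathfrak{g}\times T_wW$ to $T_wM$ is
onto, with kernel $\{(\eta,-T_e\Phi_w(\eta))\mid\eta\in\mathfrak{h}\}$. It is
therefore an isomorphism on $\mathfrak{m}\times T_wW$. So~(\ref{split}) holds
for a unique pair $(\xi,R)$ with $\xi$ taking values in $\mathfrak{m}$, and this
pair is smooth. Put $S_N:=R$.

By uniqueness the pair is $H$-equivariant. This proves {\bf (ii)}, and shows
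that $\xi(x,g\cdot w):=\Ad_g\circ\,\xi(x,w)$ is a well defined, smooth, and
equivariant extension of $\xi$ to $G\cdot W$. In particular, every $\eta$ in the
image of $\xi(x,z)$ is fixed by $\Ad_{G_z}$, so $\exp(t\eta)$ commutes with
$G_z$ and lies in $N(G_z)$. The identity
$T_z\Phi_g\circ T_e\Phi_z=T_e\Phi_{g\cdot z}\circ\Ad_g$ makes $S_T$ invariant,
which completes {\bf (i)}. Applying $T_w\Phi_g$ to~(\ref{split}) gives
{\bf (iii)}, and {\bf (iv)} is Proposition~\ref{phase}.

In {\bf (v)}, $H$ acts trivially on $W$, so $G\times_HW=G/H\times W$ and $F$ is
a diffeomorphism. On $G\times W$ we have
$\Phi=F\circ(\pi_H\times\operatorname{id})$. By~(\ref{key}), the pullback of $S$
by $F$ is thus $T(\pi_H\times\operatorname{id})\circ\widehat S$, which is the
stated operator. Apply Proposition~\ref{related} to $F$ and to $F^{-1}$.
\end{pf}

\end{document}
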